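\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Ea{\mathcal E^{\alpha}_{\mathrm{min}}(\Phi')}
\newcommand\G{\mathcal G}
\newcommand\Sh{\mathfrak S}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
A characterization of Sheffer homeomorphisms\\ of spaces of entire functions\\[1mm] in infinite dimensional analysis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
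\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\Phi$ be a complex nuclear space, and let $\Ea$ be the space of entire functions on its dual of order at most $\alpha$ and minimal type. Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit (2019) showed that a Sheffer operator with generating function $\exp[\langle\omega,A(\xi)\rangle]/\rho(A(\xi))$ is a self-homeomorphism of $\Ea$ for $\alpha\in[0,1]$, provided $\rho$ is holomorphic at zero and both $A$ and its compositional inverse $B$ are quasi-holomorphic. We give a necessary and sufficient condition, valid for every $\Phi$ and every $\alpha\in[0,\infty)$. For $\alpha\le1$, it says that $\rho$, $A$, $B$ are Gevrey series of order $\frac1\alpha-1$, so they may diverge. For $\alpha>1$, it says that $A(\xi)=\xi$ and $\log\rho$ is a polynomial of degree at most $\frac{\alpha}{\alpha-1}$. For countably-Hilbert $\Phi$, the condition is also equivalent to unique expandability in the Sheffer polynomials. Furthermore, we answer in the negative the question of these authors whether $B$ is quasi-holomorphic whenever $A$ is. Quadratic counterexamples exist on $\mathcal S$, on $\mathcal D$, and on every infinite dimensional countably-Hilbert nuclear space with the bounded approximation property.
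}

\section{Introduction}

Two formal power series $a(u)=u+\sum_{n\ge2}a_nu^n$ and $r(u)=1+\sum_{n\ge1}r_nu^n$ determine a {\it Sheffer sequence} $(s_n)_{n=0}^\infty$ of monic polynomials on $\C$ through
\begin{equation}\label{gen1}
\sum_{n=0}^\infty\frac{u^n}{n!}\,s_n(z)=\frac{\exp[za(u)]}{r(a(u))}\,,
\end{equation}
see \cite{Roman}. The sequence is of {\it binomial type} if $r=1$, and is an {\it Appell sequence} if $a(u)=u$. Its {\it Sheffer operator} is the linear mapping $\Sh:z^n\mapsto s_n(z)$.

For $\alpha>0$, let $\mathcal E^\alpha_{\mathrm{min}}(\C)$ be the Fr\'echet space of entire functions $f$ such that $|f(z)|e^{-t|z|^\alpha}$ is bounded for every $t>0$. Let $\mathcal E^0_{\mathrm{min}}(\C)$ be the intersection of these spaces. Our starting point is the following theorem.

\begin{theorem}[Grabiner \cite{Grabiner}]\label{grab}
If $a$ and $r$ have positive radii of convergence and $\alpha\in[0,1]$, then $\Sh$ extends to a linear self-homeomorphism of $\mathcal E^\alpha_{\mathrm{min}}(\C)$.
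\end{theorem}

In infinite dimensional analysis, $\C$ is replaced by the dual $\Phi'$ of a nuclear space $\Phi$. The roles of $a$ and $r$ are then played by a $\Phi$-valued formal power series $A(\xi)$ and a scalar one $\rho(\xi)$, where $\xi\in\Phi$, see \cite{FKLO}. We write $B$ for the compositional inverse of $A$. In this language, the Hermite polynomials give a self-homeomorphism of the Hida test space $\mathcal E^2_{\mathrm{min}}(\Phi')$ \cite[Chapter~2, Section~5.4]{BK}. The Appell polynomials of a measure with analytic Laplace transform give a self-homeomorphism of the Kondratiev test space $\mathcal E^1_{\mathrm{min}}(\Phi')$ \cite{KSWY}, see also \cite{KSS}.

A general result was obtained by Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit \cite[Theorem~3.3]{FKLOS}: {\it If $\rho$ is holomorphic near zero, $A$ and $B$ are quasi-holomorphic, and $\alpha\in[0,1]$, then $\Sh$ extends to a linear self-homeomorphism of $\Ea$.} For $\alpha>1$, they gave a sufficient condition in the Appell case \cite[Theorem~3.10]{FKLOS}. They also showed that, on $\C$, no sequence of binomial type other than $(z^n)$ yields a continuous operator for $\alpha>1$ \cite[Proposition~3.9]{FKLOS}. Finally, they posed the problem of whether the assumption on $B$ follows from that on $A$ \cite[Remark~3.4]{FKLOS}. The subsequent papers \cite{FLO,AL} study the algebraic and Lie structures of the group of Sheffer operators. To our knowledge, the theorem just quoted has not been improved, and the problem has remained open.

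Our main result (Theorem~\ref{main}) determines all Sheffer homeomorphisms, for all orders: {\it For $\alpha\in[0,1]$, $\Sh$ extends to a linear self-homeomorphism of $\Ea$ if and only if $\rho$, $A$ and $B$ are Gevrey series of order $\frac1\alpha-1$. For $\alpha>1$, it does so if and only if $A(\xi)=\xi$ and $\rho=e^Q$ for a polynomial $Q$ of degree at most $\frac\alpha{\alpha-1}$.} (For $\alpha=0$, any finite Gevrey order is allowed in each seminorm.) For example, when $\Phi=\C$ and $0<\alpha\le1$, the condition reads
$$|a_n|+|r_n|\le C^n(n!)^{\frac1\alpha-1},\quad n\in\N.$$
So the assumptions of \cite[Theorem~3.3]{FKLOS} are necessary for $\alpha=1$, and are too strong for every $\alpha<1$. We also show that the homeomorphism property is equivalent to the Sheffer polynomials giving an equicontinuous decomposition of $\Ea$, and we characterize mere continuity of $\Sh$ (Theorem~\ref{cont}).

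Our second result (Theorem~\ref{counter}) solves the problem about the inverse: {\it The assumption on $B$ cannot be dropped, even if $A$ is a quadratic polynomial. Among countably-Hilbert nuclear spaces with the bounded approximation property, quasi-holomorphy always passes from $A$ to $B$ only in the finite-dimensional ones.}

Several ideas in the proofs come from earlier work. Viewing a Sheffer operator as the transpose of a weighted substitution is basic to umbral calculus \cite{Roman}. Grabiner \cite{Grabiner} combined this with weighted Banach algebras of formal power series in one variable, and our treatment of $\alpha\le1$ is in that spirit. The continuity criterion in Proposition~\ref{symbol} is a version of the characterization theorems of white noise analysis \cite{PS,KSWY}. Stability of Gevrey classes under composition and, in finite dimensions, under inversion is classical, see e.g.\ \cite{Komatsu}. The use of Jensen's inequality for $\alpha>1$ follows the proof that a bounded weighted composition operator on the Fock space has an affine symbol \cite{Le}. The counterexamples rest on loss of derivatives, the usual obstacle to inverse function theorems in Fr\'echet spaces \cite{Hamilton}.

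Section~\ref{sec2} introduces the Gevrey classes and the continuity criterion; the proofs of its statements are collected in the Appendix. Section~\ref{sec3} contains the main theorems and their proofs. In Section~\ref{sec4}, we apply them to Appell polynomials of probability measures and to lifted Sheffer sequences.

\section{Formal power series and entire functions on nuclear and co-nuclear spaces}\label{sec2}

\subsection{Preliminaries on nuclear and co-nuclear spaces}

As in \cite[Subsection~2.1]{FKLOS}, we fix a complex Gel'fand triple
$$\Phi=\operatornamewithlimits{proj\,lim}_{\tau\in T}\mathcal H_\tau\subset\mathcal H_0\subset\operatornamewithlimits{ind\,lim}_{\tau\in T}\mathcal H_{-\tau}=\Phi'.$$
The $\mathcal H_\tau$ are complexifications of real separable Hilbert spaces, they are directed by continuous embeddings, and $\Phi$ is dense in each of them. Each $\mathcal H_\tau$ contains some $\mathcal H_{\tau'}$ with a Hilbert--Schmidt embedding. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. The index set $T$ is arbitrary; if it is countable, $\Phi$ is called {\it countably-Hilbert}. The case $\Phi=\C^d$ is included.

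The symmetric tensor power $\Phi^{\odot n}$ is the projective limit of the Hilbert spaces $\mathcal H_\tau^{\odot n}$, whose norms are again written $\|\cdot\|_\tau$. Its dual is $\Phi'^{\odot n}$, and $\Phi^{\odot0}:=\C$. An embedding of norm $c$ induces an embedding of norm $c^n$ of the $n$th powers. Our estimates will contain a free factor $C^n$, so finitely many indices from $T$ can always be replaced by a common one.

Throughout, $E$ is a complete Hausdorff complex locally convex space, and $\mathcal L(\cdot,\cdot)$ denotes continuous linear operators. We will need the Kernel Theorem in the following form, cf.\ \cite[Chapter~1, Theorem~2.3]{BK}.

\begin{lemma}\label{kernel}
Let $L$ be a linear mapping from the $n$th algebraic symmetric tensor power of $\Phi$ into $E$, and let $q$ be a continuous seminorm on $E$. Assume that $q(L\xi^{\otimes n})\le M\|\xi\|_\tau^n$ for all $\xi\in\Phi$. Let $\mathcal H_{\tau'}\subset\mathcal H_\tau$ be an embedding with Hilbert--Schmidt norm $c<\infty$. Then
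\begin{align}
q\big(L(\xi_1\odot\dots\odot\xi_n)\big)&\le e^nM\|\xi_1\|_\tau\dotsm\|\xi_n\|_\tau,\label{pol}\\
q(L\varphi)&\le(ec)^nM\|\varphi\|_{\tau'}.\label{hs}
\end{align}
If $L\in\mathcal L(\Phi^{\odot n},E)$, then \eqref{hs} holds for all $\varphi\in\Phi^{\odot n}$.
\end{lemma}

In particular, every continuous $n$-homogeneous polynomial from $\Phi$ to $E$ has the form $\xi\mapsto L\xi^{\otimes n}$ with a unique $L\in\mathcal L(\Phi^{\odot n},E)$.

\subsection{Formal power series of Gevrey class}

An {\it $E$-valued formal power series on $\Phi$} is an expression $F(\xi)=\sum_{n=0}^\infty F_n\xi^{\otimes n}$ with $F_n\in\mathcal L(\Phi^{\odot n},E)$. Such a series can be multiplied by a scalar series in the usual way. If $A$ is a $\Phi$-valued series with $A(0)=0$, the composition $F\circ A$ has constant term $F_0$ and, for $n\ge1$,
\begin{equation}\label{comp}
(F\circ A)_n\xi^{\otimes n}=\sum_{m=1}^n\ \sum_{\substack{k_1,\dots,k_m\ge1\\k_1+\dots+k_m=n}}F_m\big(A_{k_1}\xi^{\otimes k_1}\odot\dots\odot A_{k_m}\xi^{\otimes k_m}\big).
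\end{equation}
The same formula defines the substitution of a scalar series $A$ into a series $F$ on $\C$.

To treat the order zero together with the others, we set $I_\alpha:=\{\alpha\}$ for $\alpha>0$, and $I_0:=(0,1]$.

\begin{definition}\label{gevrey}
Let $\alpha\ge0$. A series $F$ belongs to the {\it Gevrey class} $\G_\alpha(\Phi,E)$ if, for each continuous seminorm $q$ on $E$, there exist $\tau\in T$, $C\ge1$ and $\gamma\in I_\alpha$ such that
\begin{equation}\label{gev}
q(F_n\xi^{\otimes n})\le C^n(n!)^{\frac1\gamma-1}\|\xi\|_\tau^n,\quad\xi\in\Phi,\ n\in\N.
\end{equation}
We write $\G_\alpha$ when the spaces are clear.
\end{definition}

\begin{remark}\label{qh}
The classes $\G_\alpha$ decrease as $\alpha$ grows. By Lemma~\ref{kernel}, $F\in\G_1(\Phi,\Phi)$ if and only if, for each $\tau$, there are $\tau'$ and $C$ with $\|F_n\|_{\mathcal L(\mathcal H_{\tau'}^{\odot n},\mathcal H_\tau)}\le C^n$ for all $n\in\N$. This is the definition of a {\it quasi-holomorphic} series \cite[Definition~2.7]{FKLOS}. Likewise, $\G_1(\Phi,\C)$ consists of the Taylor series of functions holomorphic near zero, cf.\ \cite[Corollary~2.4]{FKLOS}.
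\end{remark}

\begin{proposition}\label{alg}
{\rm (i)} Let $\alpha\ge0$. If $h\in\G_\alpha(\Phi,\C)$ and $F\in\G_\alpha(\Phi,E)$, then $hF\in\G_\alpha(\Phi,E)$.

{\rm (ii)} Let $\alpha\in[0,1]$, and let $\Psi$ be either $\Phi$ or $\C$. If $F\in\G_\alpha(\Psi,E)$, $A\in\G_\alpha(\Phi,\Psi)$ and $A(0)=0$, then $F\circ A\in\G_\alpha(\Phi,E)$. In particular, for a scalar series $h$ with $h(0)=1$, if one of $h$, $1/h$, $\log h$ belongs to $\G_\alpha$, then all three do.

{\rm (iii)} Let $\alpha>1$ and $\beta:=\frac\alpha{\alpha-1}$. If $F\in\G_\alpha(\Phi,E)$, $\xi\in\Phi$, and $q$ is a continuous seminorm on $E$, then there exists $K\ge1$ such that
$$\sum_{n=0}^\infty q(F_n\xi^{\otimes n})\,|u|^n\le Ke^{K|u|^\beta},\quad u\in\C.$$

{\rm (iv)} With $\alpha$ and $\beta$ as in {\rm (iii)}, $e^Q\in\G_\alpha(\Phi,\C)$ for every continuous polynomial $Q:\Phi\to\C$ of degree at most $\beta$.
\end{proposition}

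\subsection{Spaces $\Ea$ and symbols of operators}

For $\alpha>0$, the space $\Ea$ consists of the functions $f:\Phi'\to\C$ that are entire on each $\mathcal H_{-\tau}$ and satisfy
$$\sup_{\omega\in\mathcal H_{-\tau}}|f(\omega)|\exp\big(-t\|\omega\|_{-\tau}^\alpha\big)<\infty,\quad\tau\in T,\ t>0.$$
These suprema define its topology. The space $\mathcal E^0_{\mathrm{min}}(\Phi')$ is the projective limit of these spaces over $\alpha>0$. We use the following description, which is Proposition~2.2 and Theorem~2.8 of \cite{FKLOS}.

\begin{theorem}[\cite{FKLOS}]\label{norms}
Let $\alpha\ge0$. The space $\Ea$ consists of the functions $f(\omega)=\sum_{n=0}^\infty\langle\omega^{\otimes n},f^{(n)}\rangle$ with $f^{(n)}\in\Phi^{\odot n}$ for which all the norms
\begin{equation}\label{nrm}
\|f\|_{\tau,l,\gamma}:=\sum_{n=0}^\infty(n!)^{1/\gamma}\,2^{ln}\|f^{(n)}\|_\tau,\quad\tau\in T,\ l\in\N_0,\ \gamma\in I_\alpha,
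\end{equation}
are finite. These norms define the topology of $\Ea$.
\end{theorem}

Thus $\Ea$ is complete, it is a Fr\'echet space if $T$ is countable, and every continuous seminorm on it is bounded by a multiple of one of the norms \eqref{nrm}. The operators
$$\kappa_nf:=f^{(n)},\qquad\pi_nf:=\langle\cdot^{\otimes n},f^{(n)}\rangle$$
are continuous, and $f=\sum_n\pi_nf$ in $\Ea$. The finite sums of this form make up the dense subspace $\mathcal P(\Phi')$ of {\it polynomials on $\Phi'$}.

Let $L:\mathcal P(\Phi')\to E$ be a linear mapping such that $\varphi\mapsto L\langle\cdot^{\otimes n},\varphi\rangle$ is continuous on $\Phi^{\odot n}$ for each $n$. Its {\it symbol} is the $E$-valued formal power series
$$\widehat L(\xi):=\sum_{n=0}^\infty\frac1{n!}\,L\langle\cdot^{\otimes n},\xi^{\otimes n}\rangle.$$

\begin{proposition}\label{symbol}
Let $\alpha\ge0$. The mapping $L$ extends to an operator from $\mathcal L(\Ea,E)$ if and only if $\widehat L\in\G_\alpha(\Phi,E)$.
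\end{proposition}

The symbol of the embedding $\mathcal P(\Phi')\subset\Ea$ is the series $\Exp(\xi):=\exp[\langle\cdot,\xi\rangle]$. Hence
\begin{equation}\label{exp}
\Exp\in\G_\alpha\big(\Phi,\Ea\big),\quad\alpha\ge0.
\end{equation}

\section{Umbral and Sheffer operators}\label{sec3}

\subsection{Sheffer sequences on $\Phi'$}

Let $A(\xi)=\xi+\sum_{k\ge2}A_k\xi^{\otimes k}$ be a $\Phi$-valued formal power series, let $B$ be its compositional inverse, and let $\rho$ be a scalar series with $\rho(0)=1$. Put
$$\theta:=\frac1{\rho\circ A},\qquad\text{so that}\qquad\rho=\frac1{\theta\circ B}.$$
The corresponding {\it Sheffer sequence} consists of the mappings $S^{(n)}:\Phi'\to\Phi'^{\odot n}$ defined by
\begin{equation}\label{gen}
\sum_{n=0}^\infty\frac1{n!}\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle=\theta(\xi)\exp[\langle\omega,A(\xi)\rangle],
\end{equation}
see \cite{FKLO} and \cite[Subsection~3.1]{FKLOS}. It is monic, that is,
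$$\langle S^{(n)}(\omega),\varphi\rangle=\langle\omega^{\otimes n},\varphi\rangle+\sum_{k=0}^{n-1}\langle\omega^{\otimes k},V_{k,n}\varphi\rangle,\quad\varphi\in\Phi^{\odot n},$$
with $V_{k,n}\in\mathcal L(\Phi^{\odot n},\Phi^{\odot k})$. The {\it Sheffer operator} is the linear bijection of $\mathcal P(\Phi')$ given by $\Sh\langle\cdot^{\otimes n},\varphi\rangle:=\langle S^{(n)}(\cdot),\varphi\rangle$. When $\rho=1$, it is called an {\it umbral operator}. When $A(\xi)=\xi$, we speak of an {\it Appell sequence}.

Formula \eqref{gen} gives the first of the two identities
\begin{equation}\label{sym}
\widehat\Sh=\theta\cdot(\Exp\circ A),\qquad\widehat{\Sh^{-1}}=\rho\cdot(\Exp\circ B).
\end{equation}
Applying $\Sh^{-1}$ to its coefficients, we get $\Exp=\theta\cdot\big(\widehat{\Sh^{-1}}\circ A\big)$, and substitution of $B$ yields the second one. So $\Sh^{-1}$ is the Sheffer operator in which $(\theta,A)$ is replaced by $(\rho,B)$. Since $\kappa_0\Exp(\xi)=1$ and $\kappa_1\Exp(\xi)=\xi$, we also have
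\begin{equation}\label{low}
\widehat{\kappa_0\Sh}=\theta,\quad\widehat{\kappa_1\Sh}=\theta A,\quad\widehat{\kappa_0\Sh^{-1}}=\rho,\quad\widehat{\kappa_1\Sh^{-1}}=\rho B.
\end{equation}

\subsection{Sheffer homeomorphisms}

We can now state the characterization.

\begin{theorem}\label{main}
Let $(S^{(n)})_{n=0}^\infty$ be a Sheffer sequence with generating function \eqref{gen}, and let $\alpha\in[0,\infty)$. The following statements are equivalent.

{\rm (a)} The operator $\Sh$ extends by continuity to a linear self-homeomorphism of $\Ea$.

{\rm (b)} Every $f\in\Ea$ is the sum, in $\Ea$, of exactly one series
\begin{equation}\label{expan}
f=\sum_{n=0}^\infty\langle S^{(n)}(\cdot),\varphi^{(n)}\rangle,\quad\varphi^{(n)}\in\Phi^{\odot n},
\end{equation}
and the operators $\Pi_nf:=\langle S^{(n)}(\cdot),\varphi^{(n)}\rangle$, $n\in\N_0$, are equicontinuous on $\Ea$.

{\rm (c)} In the case $\alpha\le1$: $\rho\in\G_\alpha(\Phi,\C)$ and $A,B\in\G_\alpha(\Phi,\Phi)$.

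\phantom{\rm (c)} In the case $\alpha>1$: $A(\xi)=\xi$ and $\rho=e^Q$, where
$$Q(\xi)=\sum_{1\le k\le\alpha/(\alpha-1)}\langle Q^{(k)},\xi^{\otimes k}\rangle,\quad Q^{(k)}\in\Phi'^{\odot k}.$$

If $T$ is countable, the equicontinuity requirement in {\rm (b)} may be omitted.
\end{theorem}

\begin{remark}
By Remark~\ref{qh}, the assumptions of \cite[Theorem~3.3]{FKLOS} are precisely condition (c) for $\alpha=1$. They imply (c) for all $\alpha\le1$, so that theorem is contained in Theorem~\ref{main}.
\end{remark}

We will deduce Theorem~\ref{main} from a criterion for continuity.

\begin{theorem}\label{cont}
Let $\alpha\in[0,\infty)$. The operator $\Sh$ extends to a continuous linear operator on $\Ea$ if and only if $\theta\in\G_\alpha(\Phi,\C)$ and
$$A\in\G_\alpha(\Phi,\Phi)\ \text{ in the case }\alpha\le1,\qquad A(\xi)=\xi\ \text{ in the case }\alpha>1.$$
\end{theorem}

\begin{proof}
{\it Step 1} (sufficiency). We have $\Exp\circ A\in\G_\alpha(\Phi,\Ea)$. For $\alpha>1$ this is \eqref{exp}, and for $\alpha\le1$ it follows from \eqref{exp} and Proposition~\ref{alg}\,(ii). By \eqref{sym} and Proposition~\ref{alg}\,(i), $\widehat\Sh\in\G_\alpha$. It remains to apply Proposition~\ref{symbol}.

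{\it Step 2} (necessity for $\alpha\le1$). Let $\Sh$ be continuous. Then so are $\kappa_0\Sh$ and $\kappa_1\Sh$. By \eqref{low} and Proposition~\ref{symbol}, $\theta$ and $\theta A$ belong to $\G_\alpha$; this holds for any $\alpha\ge0$. If $\alpha\le1$, Proposition~\ref{alg} gives $1/\theta\in\G_\alpha$, and then $A=(1/\theta)(\theta A)\in\G_\alpha$.

{\it Step 3} (necessity for $\alpha>1$). Let $\Sh$ be continuous, so that $\widehat\Sh\in\G_\alpha(\Phi,\Ea)$. We only have to show that $A(\xi)=\xi$. Put $\beta:=\frac\alpha{\alpha-1}>1$. Fix $\xi\in\Phi$, $\tau\in T$ and $\omega\in\mathcal H_{-\tau}$ with $\|\omega\|_{-\tau}\le1$, and consider the formal series in one variable
$$h(u):=\theta(u\xi),\qquad g(u):=\langle\omega,A(u\xi)\rangle=\sum_{k=1}^\infty g_ku^k.$$
For $m\in\N_0$, the functional $\lambda_m(f):=m!\,\langle\omega^{\otimes m},f^{(m)}\rangle$ satisfies
$$|\lambda_m(f)|\le(m!)^{1/\beta}\|f\|_{\tau,0,\alpha}.$$
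By \eqref{gen}, applying $\lambda_m$ to the coefficients of $\widehat\Sh(u\xi)$ gives the series $h(u)g(u)^m$. We use Proposition~\ref{alg}\,(iii) with $F=\widehat\Sh$ and $q=\|\cdot\|_{\tau,0,\alpha}$. It shows that $hg^m$ is the Taylor series of an entire function $h_m$, and
\begin{equation}\label{hm}
|h_m(u)|\le K(m!)^{1/\beta}e^{K|u|^\beta},\quad u\in\C,
\end{equation}
with $K$ independent of $m$.

Since $h_0(0)=1$, the series $g$ is the Taylor series of the meromorphic function $h_1/h_0$, which we also denote by $g$. The identity $h_m=h_0g^m$ holds near zero, hence everywhere. A pole of $g$ would be a pole of $h_m$ for large $m$. Therefore $g$ is entire. By \eqref{hm},
$$|h_0(u)|^\beta\exp\Big[\frac12|g(u)|^\beta\Big]=\sum_{m=0}^\infty\frac{|h_m(u)|^\beta}{2^m\,m!}\le2K^\beta e^{\beta K|u|^\beta}.$$
We take logarithms and average over the circle $|u|=R$. By Jensen's inequality, the mean of $\log|h_0|$ is at least $\log|h_0(0)|=0$. Together with the Cauchy formula and H\"older's inequality, this gives
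$$\big(|g_k|R^k\big)^\beta\le\frac1{2\pi}\int_0^{2\pi}|g(Re^{it})|^\beta\,dt\le2\log(2K^\beta)+2\beta KR^\beta.$$
Letting $R\to\infty$, we get $\langle\omega,A_k\xi^{\otimes k}\rangle=g_k=0$ for $k\ge2$. As $\xi$, $\tau$ and $\omega$ were arbitrary, $A_k=0$ for all $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\mathcal P(\Phi')$ is dense, (a) holds if and only if both $\Sh$ and $\Sh^{-1}$ extend continuously to $\Ea$. By \eqref{sym}, Theorem~\ref{cont} applies to both operators.

{\it Step 1}: (a)$\Leftrightarrow$(c) for $\alpha\le1$. By Theorem~\ref{cont}, (a) means that $\theta$, $A$, $\rho$ and $B$ all belong to $\G_\alpha$. By Proposition~\ref{alg}\,(ii), the condition on $\theta=1/(\rho\circ A)$ follows from those on $\rho$ and $A$.

{\it Step 2}: (a)$\Leftrightarrow$(c) for $\alpha>1$. Let $\beta:=\frac\alpha{\alpha-1}$. By Theorem~\ref{cont}, (a) means that $A(\xi)=\xi$ and $\rho,1/\rho\in\G_\alpha$. Hence (c) implies (a) by Proposition~\ref{alg}\,(iv).

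Conversely, assume (a) and define the formal series $Q:=\log\rho$. Fix $\xi\in\Phi$. By Proposition~\ref{alg}\,(iii), the series $\rho(u\xi)$ and $(1/\rho)(u\xi)$ define entire functions of $u$ of order at most $\beta$. Their product is $1$, so they have no zeros. By Hadamard's factorization theorem, $Q(u\xi)$ is a polynomial in $u$ of degree at most $\beta$. Since $\xi$ was arbitrary, all terms of $Q$ of degree greater than $\beta$ vanish.

{\it Step 3}: (a)$\Rightarrow$(b). Applying $\Sh$ to the Taylor series of $\Sh^{-1}f$, we obtain an expansion \eqref{expan}. Applying $\kappa_n\Sh^{-1}$ to any such expansion, we find $\varphi^{(n)}=\kappa_n\Sh^{-1}f$, which proves uniqueness. The operators $\pi_n$ do not increase the norms \eqref{nrm}. So the operators $\Pi_n=\Sh\pi_n\Sh^{-1}$ are equicontinuous.

{\it Step 4}: (b)$\Rightarrow$(a). By uniqueness, the expansion of a polynomial $p$ is the finite one, with $\varphi^{(n)}=\kappa_n\Sh^{-1}p$. As the sequence is monic, $\Pi_n\pi_np=\Sh\pi_np$. Let $q$ be a continuous seminorm on $\Ea$. By equicontinuity, there are $M$ and a norm \eqref{nrm} such that $q(\Pi_nf)\le M\|f\|_{\tau,l,\gamma}$ for all $n$ and $f$. Hence
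$$q(\Sh p)\le\sum_nq(\Pi_n\pi_np)\le M\sum_n\|\pi_np\|_{\tau,l,\gamma}=M\|p\|_{\tau,l,\gamma}.$$
Thus $\Sh$ extends continuously.

Next, $\kappa_n\Sh^{-1}$ coincides on polynomials with the continuous operator $\kappa_n\Pi_n$. By \eqref{low} and Proposition~\ref{symbol}, $\rho$ and $\rho B$ belong to $\G_\alpha$. If $\alpha\le1$, it follows that $B\in\G_\alpha$. If $\alpha>1$, continuity of $\Sh$ gives $A(\xi)=\xi$, so $B(\xi)=\xi$. In both cases, $\Sh^{-1}$ extends continuously by Theorem~\ref{cont}.

{\it Step 5}. Let $T$ be countable, and assume only existence and uniqueness of the expansions \eqref{expan}. We argue as in Banach's theorem on bases. The subspace
$$X_n:=\{\langle S^{(n)}(\cdot),\varphi\rangle\mid\varphi\in\Phi^{\odot n}\}$$
is closed in $\Ea$, being the set of fixed points of the continuous operator $f\mapsto\langle S^{(n)}(\cdot),\kappa_nf\rangle$. So the sequences $(f_n)\in\prod_nX_n$ with convergent sum form a Fr\'echet space under the norms $\sup_N\|\sum_{n\le N}f_n\|_{\tau,l,\gamma}$. Summation is a continuous bijection of this space onto $\Ea$. By the open mapping theorem, its inverse is continuous. Hence the operators $\sum_{n\le N}\Pi_n$ are equicontinuous, and so are the $\Pi_n$.
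\end{proof}

\begin{corollary}\label{range}
Let $J$ be the set of all $\alpha\ge0$ for which $\Sh$ extends to a linear self-homeomorphism of $\Ea$.

{\rm (i)} If $A(\xi)=\xi$ and $\log\rho$ is a polynomial of degree at most one, then $J=[0,\infty)$.

{\rm (ii)} If $A(\xi)=\xi$ and $\log\rho$ is a polynomial of degree $k\ge2$, then $J=[0,\frac k{k-1}]$.

{\rm (iii)} In all other cases, $J$ is either empty or a subinterval of $[0,1]$ containing $0$.
\end{corollary}

\begin{proof}
For $\alpha>1$ and $k\ge2$, the inequality $k\le\frac\alpha{\alpha-1}$ is equivalent to $\alpha\le\frac k{k-1}$. Condition (c) for some $\alpha>1$ implies (c) for $\alpha=1$, and the classes $\G_\alpha$ decrease in $\alpha$.
\end{proof}

In case (i), $\Sh$ is a translation. We also see that the Sheffer homeomorphisms of the Hida test space $\mathcal E^2_{\mathrm{min}}(\Phi')$ are exactly those of shifted Hermite sequences, with an arbitrary continuous complex quadratic form as covariance.

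\subsection{The compositional inverse}

We now ask whether the condition on $B$ in Theorem~\ref{main} is needed. It is automatic when $A$ satisfies its estimates with the same norm on both sides.

\begin{proposition}\label{tame}
Let $\tau\in T$ and $\sigma\ge0$. Assume that, for some $C\ge1$,
$$\|A_n\xi^{\otimes n}\|_\tau\le C^n(n!)^\sigma\|\xi\|_\tau^n,\quad\xi\in\Phi,\ n\in\N.$$
Then $B$ satisfies the same estimate, with a different constant $C$.
\end{proposition}

\begin{proof}
By \eqref{pol}, with $D:=(2^\sigma eC)^2$ we have
$$\|A_m(\xi_1\odot\dots\odot\xi_m)\|_\tau\le D^{m-1}((m-1)!)^\sigma\|\xi_1\|_\tau\dotsm\|\xi_m\|_\tau,\quad m\ge2.$$
By \eqref{comp} and the identity $A(B(\xi))=\xi$, for $n\ge2$,
$$B_n\xi^{\otimes n}=-\sum_{m=2}^n\ \sum_{k_1+\dots+k_m=n}A_m\big(B_{k_1}\xi^{\otimes k_1}\odot\dots\odot B_{k_m}\xi^{\otimes k_m}\big),$$
where all $k_i\ge1$. In each term, $(m-1)+\sum_i(k_i-1)=n-1$, and hence $(m-1)!\prod_i(k_i-1)!\le(n-1)!$. By induction,
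$$\|B_n\xi^{\otimes n}\|_\tau\le t_nD^{n-1}((n-1)!)^\sigma\|\xi\|_\tau^n,$$
where $t_1:=1$ and $t_n:=\sum_{m=2}^n\sum_{k_1+\dots+k_m=n}t_{k_1}\dotsm t_{k_m}$. The series $t(u):=\sum_nt_nu^n$ satisfies $t=u+t^2/(1-t)$. So it is the compositional inverse of the holomorphic germ $v\mapsto v-v^2/(1-v)$, and $t_n$ grows at most geometrically.
\end{proof}

\begin{corollary}\label{finite}
Let $\Phi=\C^d$ and $\alpha\in[0,1]$. Then $\Sh$ extends to a linear self-homeomorphism of $\mathcal E^\alpha_{\mathrm{min}}(\C^d)$ if and only if $\rho$ and $A$ belong to $\G_\alpha$. This is the case whenever $\Sh$ extends to a continuous operator.
\end{corollary}

\begin{proof}
By Proposition~\ref{tame}, $A\in\G_\alpha$ implies $B\in\G_\alpha$, so the first statement follows from Theorem~\ref{main}. If $\Sh$ is continuous, then $\theta,A\in\G_\alpha$ by Theorem~\ref{cont}, and hence $\rho=1/(\theta\circ B)\in\G_\alpha$.
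\end{proof}

The next theorem shows that this fails in infinite dimensions, and answers the question in \cite[Remark~3.4]{FKLOS}. Let $\mathcal S$ and $\mathcal D$ denote the spaces of complex-valued smooth functions on $\R^d$ that are rapidly decreasing and compactly supported, respectively. A countably-Hilbert nuclear space has the {\it bounded approximation property} if its identity operator is the pointwise limit of a sequence of continuous operators of finite rank. This holds, in particular, if the space has a Schauder basis.

\begin{theorem}\label{counter}
{\rm (i)} Let $\Phi=\mathcal S$ or $\mathcal D$, and let
$$A(\xi):=\xi-\bigg(\int_{\R^d}\xi(x)\,dx\bigg)\frac{\partial\xi}{\partial x_1}.$$
Then $A\in\G_1$, but $B\notin\G_0$; in particular, $B$ is not quasi-holomorphic. For each $\alpha\in[0,1]$, the corresponding umbral operator extends to a continuous operator on $\Ea$ that is not a homeomorphism.

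{\rm (ii)} Let $\Phi$ be a countably-Hilbert nuclear space with the bounded approximation property. If $\dim\Phi=\infty$, there is a quadratic polynomial $A(\xi)=\xi+A_2\xi^{\otimes2}$, with $A_2\in\mathcal L(\Phi^{\odot2},\Phi)$, whose compositional inverse is not quasi-holomorphic.
\end{theorem}

\begin{proof}
{\it Step 1}. Fix $\nu\in\Phi'$ and $\zeta\in\Phi$ with $\langle\nu,\zeta\rangle=1$. For $V\in\mathcal L(\Phi,\Phi)$ with range in $\ker\nu$, put
$$A_V(\xi):=\xi-\langle\nu,\xi\rangle V\xi,\qquad B_V(\xi):=\sum_{n=0}^\infty\langle\nu,\xi\rangle^nV^n\xi.$$
The continuous polynomial $A_V$ belongs to $\G_1$. Since $\langle\nu,B_V(\xi)\rangle=\langle\nu,\xi\rangle$, we have $A_V(B_V(\xi))=\xi$. So $B_V$ is the compositional inverse of $A_V$.

Suppose that, for a seminorm $q$ and some $n$, $M$, $\tau$,
\begin{equation}\label{bv}
|\langle\nu,\xi\rangle|^n\,q(V^n\xi)\le M\|\xi\|_\tau^{n+1},\quad\xi\in\Phi.
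\end{equation}
We apply this to $\xi=\zeta+\eta$ and to $\xi=\zeta$, where $\eta\in\ker\nu$ and $\|\eta\|_\tau=1$. By homogeneity, it follows that
\begin{equation}\label{vn}
q(V^n\eta)\le2M(1+\|\zeta\|_\tau)^{n+1}\|\eta\|_\tau,\quad\eta\in\ker\nu.
\end{equation}

{\it Step 2}. To prove (i), take $\langle\nu,\xi\rangle:=\int\xi\,dx$, $V:=\partial/\partial x_1$ and $q(\xi):=|\xi(0)|$. Suppose that $B_V\in\G_0$. Then there is one $\tau$ such that \eqref{bv}, and hence \eqref{vn}, holds for every $n\in\N$, with $M$ depending on $n$.

On smooth functions supported in the unit ball, $\|\cdot\|_\tau$ is bounded by a multiple of the $C^N$ norm, for some $N$. Choose such a function $\eta$ with $\int\eta\,dx=0$ and $(V^{N+1}\eta)(0)=1$. For $0<\varepsilon\le1$, let $\eta_\varepsilon(x):=\varepsilon^N\eta(x/\varepsilon)$. These functions lie in $\ker\nu$ and have bounded norms $\|\eta_\varepsilon\|_\tau$, while $q(V^{N+1}\eta_\varepsilon)=1/\varepsilon$. This contradicts \eqref{vn}. So $B\notin\G_0$, and the statement about the umbral operator follows from Theorems~\ref{main} and~\ref{cont}.

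{\it Step 3}. We turn to (ii). We may assume that $T=\N_0$ and that the norms $\|\cdot\|_k$ increase with $k$. Let $P_j$ be operators of finite rank converging pointwise to the identity, and put
$$R_j\xi:=(\xi-P_j\xi)-\langle\nu,\xi-P_j\xi\rangle\zeta.$$
Then $R_j$ has range in $\ker\nu$, and $R_j\to0$ pointwise. Moreover, $R_j$ is the identity on $\ker\nu\cap\ker P_j$. This subspace is nonzero because $\dim\Phi=\infty$.

By the Banach--Steinhaus theorem, for each $k$ there are $k'$ and $C_k$ such that $\|R_j\xi\|_k\le C_k\|\xi\|_{k'}$ for all $j$ and $\xi$. Choose $k^*$ so that the embedding $\mathcal H_{k^*}\subset\mathcal H_{k'}$ is compact. Let $X$ be the Fr\'echet space of linear mappings $V:\Phi\to\ker\nu$ for which all the norms
$$|V|_k:=\sup\{\|V\xi\|_k\mid\xi\in\Phi,\ \|\xi\|_{k^*}\le1\},\quad k\in\N_0,$$
are finite. The set over which the supremum is taken is totally bounded for $\|\cdot\|_{k'}$. On such a set, the pointwise convergence of the equicontinuous sequence $(R_j)$ is uniform. Hence $R_j\to0$ in $X$.

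{\it Step 4}. Suppose that $B_V\in\G_1$ for all $V\in X$. Then $X$ is the union of the sets
$$Z_m:=\big\{V\in X\ \big|\ |\langle\nu,\xi\rangle|^n\|V^n\xi\|_0\le m^{n+1}\|\xi\|_m^{n+1}\text{ for all }n\in\N,\ \xi\in\Phi\big\},\quad m\in\N.$$
These sets are closed, because $(V,\xi)\mapsto V\xi$ is jointly continuous on $X\times\Phi$. By Baire's theorem, $V_0+U\subset Z_m$ for some $m$, some $V_0$, and some balanced neighborhood $U$ of zero in $X$. The identity
$$V^n\xi=\frac1{2\pi}\int_0^{2\pi}e^{-int}(V_0+e^{it}V)^n\xi\,dt$$
shows that $U\subset Z_m$.

Put $M_0:=m(1+\|\zeta\|_m)$. For large $j$, the operator $V:=2M_0R_j$ lies in $U$. Take a nonzero $\eta\in\ker\nu\cap\ker P_j$. Then $V\eta=2M_0\eta$, and \eqref{vn} gives
$$(2M_0)^n\|\eta\|_0\le2M_0^{n+1}\|\eta\|_m,\quad n\in\N.$$
This is false for large $n$. Hence $B_V\notin\G_1$ for some $V\in X$.
\end{proof}

\begin{remark}
Exchanging $A$ and $B$ in part (i) shows that the condition on $A$ in Theorem~\ref{main} cannot be dropped either. Part (ii) and Proposition~\ref{tame} identify the countably-Hilbert nuclear spaces with the bounded approximation property on which quasi-holomorphy is preserved by inversion: they are the finite-dimensional ones. We do not know whether some infinite dimensional nuclear space outside this class has that property.
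\end{remark}

\section{Examples}\label{sec4}

\subsection{Appell polynomials of a probability measure}

Let $\Phi_\R$ and $\Phi'_\R$ be the real parts of $\Phi$ and $\Phi'$. Let $\mu$ be a probability measure on the cylinder $\sigma$-algebra of $\Phi'_\R$ whose moments exist and have the form
$$\int\langle\omega,\xi\rangle^n\,d\mu(\omega)=n!\,\langle\rho^{(n)},\xi^{\otimes n}\rangle,\quad\rho^{(n)}\in\Phi'^{\odot n}.$$
Let $\Sh_\mu$ be the operator of the Appell sequence with $\rho(\xi)=\sum_n\langle\rho^{(n)},\xi^{\otimes n}\rangle$. When $\rho$ is holomorphic near zero, these are the polynomials of \cite{KSWY}. Here we do not assume that $\rho$ converges.

\begin{proposition}\label{measure}
The operator $\Sh_\mu$ extends to a linear self-homeomorphism of $\Ea$ if and only if:

{\rm (i)} for $\alpha\in(0,1]$: there exist $\tau\in T$ and $\varepsilon>0$ such that
\begin{equation}\label{tail}
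\sup_{\xi\in\Phi_\R,\ \|\xi\|_\tau\le1}\ \int\exp\big(\varepsilon|\langle\omega,\xi\rangle|^\alpha\big)\,d\mu(\omega)<\infty;
\end{equation}

{\rm (ii)} for $\alpha\in(1,2]$: $\mu$ is Gaussian, possibly degenerate;

{\rm (iii)} for $\alpha>2$: $\mu$ is a point mass.
\end{proposition}

\begin{proof}
For $\xi\in\Phi$, write $Y_\xi:=\langle\cdot,\xi\rangle$. Let $\alpha\in(0,1]$. By Theorem~\ref{main}, we must show that \eqref{tail} is equivalent to an estimate
\begin{equation}\label{mom}
\bigg|\int Y_\xi^n\,d\mu\bigg|\le C^n(n!)^{1/\alpha}\|\xi\|_\tau^n,\quad\xi\in\Phi,\ n\in\N.
\end{equation}
If \eqref{mom} holds and $\xi$ is real with $\|\xi\|_\tau\le1$, then by H\"older's inequality
$$\int|Y_\xi|^{\alpha k}\,d\mu\le\bigg(\int Y_\xi^{2k}\,d\mu\bigg)^{\alpha/2}\le C^{\alpha k}\sqrt{(2k)!}\le(2C^\alpha)^kk!.$$
This gives \eqref{tail} with $\varepsilon=(4C^\alpha)^{-1}$. Conversely, \eqref{mom} follows from \eqref{tail} by splitting $\xi$ into its real and imaginary parts and using $|x|^n\le(\alpha\varepsilon)^{-n/\alpha}(n!)^{1/\alpha}e^{\varepsilon|x|^\alpha}$.

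Now let $\alpha>1$. Assume that $\rho=e^Q$ with a polynomial $Q$, and let $\xi$ be real. The moment series of $Y_\xi$ converges everywhere, so the characteristic function of $Y_\xi$ is $t\mapsto e^{Q(it\xi)}$. Marcinkiewicz's theorem \cite{Marc} states that, if the exponential of a polynomial is a characteristic function, then the polynomial has degree at most two. Hence every $Y_\xi$ with real $\xi$ is normal, that is, $\mu$ is Gaussian. Conversely, for a Gaussian measure, $\log\rho$ is a polynomial of degree at most two, and its degree is at most one exactly for a point mass. It remains to apply Corollary~\ref{range}.
\end{proof}

So, for a non-Gaussian measure, $\Sh_\mu$ is never a self-homeomorphism of a space in this scale larger than the Kondratiev test space. On the other hand, measures without a Laplace transform are now covered. For instance, the measure on $\R$ with density proportional to $e^{-|x|^\gamma}$, $0<\gamma<1$, gives a homeomorphism exactly for $\alpha\in[0,\gamma]$.

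\subsection{Lifted Sheffer sequences}

Let $\Phi=\mathcal S$ or $\mathcal D$. Let $(s_n)_{n=0}^\infty$ be given by \eqref{gen1}, and write $\log r(u)=\sum_{k\ge1}c_ku^k$. Its {\it lifting} \cite{FKLO} is the Sheffer sequence on $\Phi'$ with
$$A(\xi)=\sum_{k=1}^\infty a_k\xi^k,\qquad\log\rho(\xi)=\sum_{k=1}^\infty c_k\int_{\R^d}\xi(x)^k\,dx,$$
where $a_1:=1$. Then $B(\xi)=\sum_kb_k\xi^k$, where $\sum_kb_ku^k$ is the compositional inverse of $a$.

\begin{proposition}\label{lift}
For each $\alpha\ge0$, the operator of the lifted sequence extends to a linear self-homeomorphism of $\Ea$ if and only if the operator of $(s_n)_{n=0}^\infty$ extends to a linear self-homeomorphism of $\mathcal E^\alpha_{\mathrm{min}}(\C)$.
\end{proposition}

\begin{proof}
For each $\tau$, there are $\tau'$ and $C$ such that $\|\xi^k\|_\tau\le C^k\|\xi\|_{\tau'}^k$ for all $\xi\in\Phi$ and $k\in\N$, see the proof of \cite[Proposition~4.1]{FKLOS}. Also, integration is a continuous functional on $\Phi$. Hence, if one of the series $a$, $\sum_kb_ku^k$, $\log r$ belongs to $\G_\alpha$, then so does its lifted counterpart $A$, $B$, $\log\rho$, respectively.

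For the converse, take $\xi\in\Phi$ with $\xi\ge0$ and $\xi=1$ on $[0,1]^d$. Then $\xi(0)^k=1$ and $\int\xi^k\,dx\ge1$ for all $k$, so \eqref{gev} for a lifted series gives \eqref{gev} for the original one. The same $\xi$ shows that a term of a lifted series vanishes only if the corresponding coefficient does. In view of Proposition~\ref{alg}\,(ii), condition (c) of Theorem~\ref{main} is therefore the same for the two sequences.
\end{proof}

In the examples below, $J$ is the set from Corollary~\ref{range}. By Proposition~\ref{lift}, it is the same on $\C$, $\mathcal S'$ and $\mathcal D'$.

\begin{example}[{\it Factorials, Charlier and Laguerre polynomials}]
Here $a(u)$ is one of $\log(1+u)$, $-\log(1-u)$, $u/(1+u)$, and $r$ is holomorphic near zero. Thus $J=[0,1]$.
\end{example}

\begin{example}[{\it Gould--Hopper polynomials}]
For $a(u)=u$ and $r(u)=\exp(u^k)$ with $k\ge2$, we have $J=[0,\frac k{k-1}]$.
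\end{example}

\begin{example}[{\it Divergent generating functions}]
Let $r=1$ and $\sigma>0$. If $a_k=(k!)^\sigma$, then $J=[0,\frac1{1+\sigma}]$. If $a_k=(k!)^\sigma(\log k)^k$ for $k\ge2$, then $J=[0,\frac1{1+\sigma})$. In both cases $a$ has radius of convergence zero, so neither Theorem~\ref{grab} nor \cite[Theorem~3.3]{FKLOS} applies. If $a_k=2^{k(k-1)}$, then $J$ is empty.
\end{example}

\appendix
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\section*{Appendix: Proofs of the statements in Section \ref{sec2}}

\begin{proof}[Proof of Lemma \ref{kernel}]
By homogeneity, it is enough to prove \eqref{pol} when $\|\xi_i\|_\tau=1$ for all $i$. The polarization formula
$$\xi_1\odot\dots\odot\xi_n=\frac1{2^nn!}\sum_{\epsilon_1,\dots,\epsilon_n=\pm1}\epsilon_1\dotsm\epsilon_n(\epsilon_1\xi_1+\dots+\epsilon_n\xi_n)^{\otimes n}$$
then bounds the left-hand side of \eqref{pol} by $Mn^n/n!\le e^nM$.

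An algebraic symmetric tensor can be written as a finite sum
$$\varphi=\sum_{i_1,\dots,i_n}\varphi_{i_1\dots i_n}\,\eta_{i_1}\odot\dots\odot\eta_{i_n},$$
where the vectors $\eta_i\in\Phi$ are orthonormal in $\mathcal H_{\tau'}$ and the coefficients are symmetric. Then $\sum|\varphi_{i_1\dots i_n}|^2=\|\varphi\|_{\tau'}^2$ and $\sum_i\|\eta_i\|_\tau^2\le c^2$. So \eqref{hs} follows from \eqref{pol} and the Cauchy--Schwarz inequality. The last statement holds because algebraic tensors are dense in $\Phi^{\odot n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
When two estimates of the form \eqref{gev} are used together, we may assume that they have the same $\gamma$; for $\alpha=0$, take the smaller of the two. Put $\sigma:=\frac1\gamma-1>-1$.

(i) Fix $q$, and choose common $\tau$ and $C$ for $h$ and $F$. Let $M:=\max\{1,|h_0|,q(F_0)\}$. For $0\le k\le n$, we have
$$(k!\,(n-k)!)^\sigma=\binom nk^{-\sigma}(n!)^\sigma\le2^n(n!)^\sigma.$$
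Therefore
$$q\big((hF)_n\xi^{\otimes n}\big)\le(n+1)M^2(2C)^n(n!)^\sigma\|\xi\|_\tau^n,$$
which is an estimate of the form \eqref{gev}.

(ii) Here $\sigma\ge0$. Fix $q$, and choose $\tau$ and $C$ in \eqref{gev} for $F$. Then choose $\tau'$ and $C'$ in \eqref{gev} for $A$ and the norm $\|\cdot\|_\tau$ on $\Psi$. By \eqref{pol}, the value of $q$ on a term of the sum \eqref{comp} is at most
$$(eC)^m(C')^n\,(m!\,k_1!\dotsm k_m!)^\sigma\|\xi\|_{\tau'}^n.$$
Since $m+\sum_i(k_i-1)=n$, we have $m!\prod_i(k_i-1)!\le n!$. Also $\prod_ik_i\le2^n$, so that $m!\,k_1!\dotsm k_m!\le2^nn!$. The sum \eqref{comp} has $2^{n-1}$ terms. Hence
$$q\big((F\circ A)_n\xi^{\otimes n}\big)\le(2^{1+\sigma}eCC')^n(n!)^\sigma\|\xi\|_{\tau'}^n.$$
For the last statement, take for $F$ the series of $1/(1+u)$, $\log(1+u)$ or $e^{\pm u}$. They belong to $\G_1(\C,\C)\subset\G_\alpha(\C,\C)$.

(iii) Here $\sigma=-1/\beta$. For $x\ge0$,
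$$\frac{x^n}{(n!)^{1/\beta}}=2^{-n}\bigg(\frac{(2x)^{\beta n}}{n!}\bigg)^{1/\beta}\le2^{-n}\exp\big[(2x)^\beta/\beta\big].$$
We put $x=C\|\xi\|_\tau|u|$, use \eqref{gev}, and sum over $n$.

(iv) There are $\tau$ and $K>0$ such that $|Q(\xi)|\le K+K\|\xi\|_\tau^\beta$ for all $\xi$. Let $\|\xi\|_\tau=1$ and $n\in\N$. Cauchy's inequality for $u\mapsto e^{Q(u\xi)}$ on the circle $|u|=n^{1/\beta}$ gives
$$|(e^Q)_n\xi^{\otimes n}|\le e^{K+Kn}\,n^{-n/\beta}\le e^{2Kn}(n!)^{-1/\beta}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{symbol}]
Let $q$ be a continuous seminorm on $E$. If $L$ extends continuously, then $q(Lf)\le M\|f\|_{\tau,l,\gamma}$ for some $M\ge1$, $\tau$, $l$ and $\gamma\in I_\alpha$. Taking $f=\frac1{n!}\langle\cdot^{\otimes n},\xi^{\otimes n}\rangle$, we obtain \eqref{gev} for $\widehat L$ with $C=2^lM$.

Conversely, let $\widehat L$ satisfy \eqref{gev}, and let $\tau'$ and $c$ be as in Lemma~\ref{kernel}. Then
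$$q\big(L\langle\cdot^{\otimes n},\varphi\rangle\big)\le(ecC)^n(n!)^{1/\gamma}\|\varphi\|_{\tau'},\quad\varphi\in\Phi^{\odot n},\ n\in\N.$$
Choose $l$ with $2^l\ge ecC$. For every polynomial $p$, we get
$$q(Lp)\le\max\{1,q(L1)\}\,\|p\|_{\tau',l,\gamma}.$$
Since $\mathcal P(\Phi')$ is dense and $E$ is complete, $L$ extends continuously.
\end{proof}

\end{document}
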